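\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Asymptotics for the One-Electron Density of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a fermionic eigenfunction, with eigenvalue $E$, of an atom with $N$ electrons and nuclear charge $Z$, and let $2\alpha_0$ be the exponential decay rate of its density $\rho$. We prove that $\alpha_0$ always equals the isotropic decay rate of $\psi$ in $\R^{3N}$, so that $E+\alpha_0^2$ is a threshold. If $\alpha_0>0$ and this is not a threshold for removing two or more electrons, then
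\[
\rho(r\omega)=r^{\frac{Z-N+1}{\alpha_0}-2}e^{-2\alpha_0r}\bigl(A(\omega)+O(r^{-1})\bigr),\qquad A\not\equiv0 .
\]
An analogous formula holds at the ionization threshold. We verify the hypothesis for all discrete eigenstates of two-electron atoms and, when $Z$ is large, for ground states with any $N$. For such ground states we identify $\alpha_0^2$ with the ionization energy for $N\le11$ and for infinitely many other $N$.
\end{abstract}
\maketitle

\section{Introduction}
The decay of atomic bound states is well understood from above. Ahlrichs et al.~\cite{AHOM} bounded the density by an exponential, whose rate is given by the ionization energy, times an explicit power of $r$. Matching lower bounds~\cite{AHOM,Goto2}, and the factorization of the wave function as one electron leaves~\cite{LS,CHO,Goto2}, are known for the ground states of two-electron and bosonic atoms, which are positive. For general fermionic states there are formal arguments, such as those of Katriel and Davidson~\cite{KD}.

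Without positivity, the known lower bounds concern only the exponential rate. Froese and Herbst~\cite{FH82,FH83} related the isotropic rate of an eigenfunction to the thresholds. Fournais et al.~\cite{FHS} deduced upper and lower bounds for the spherically averaged density, with rates differing by a factor $\sqrt N$. Recently Goto~\cite{Goto} showed that this density has a single exponential rate, and computed it for three-electron ground states with large $Z$. In this paper we show that Goto's rate is always the Froese--Herbst rate, and we determine the leading term of the density itself.

To state the results, let $N\ge2$, $Z>0$, and let
\[
H_{N,Z}=-\sum_{i=1}^N\Delta_i+V_N,\qquad V_N=-\sum_{i=1}^N\frac Z{r_i}+V_{ee},\qquad V_{ee}=\sum_{i<j}\frac1{|x_i-x_j|},
\]
act on $\mathcal H_N=\bigwedge^NL^2(\R^3;\C^2)$. Here $r_i=|x_i|$, and we put $X=(x_1,\dots,x_N)$. Integrals of wave functions include the sums over spins. Set $E_m=\inf\operatorname{spec}H_{m,Z}$ and $E_0=0$. By the HVZ theorem, the essential spectrum of $H_{m,Z}$ is $[E_{m-1},\infty)$. For a normalized eigenstate, $H_{N,Z}\psi=E\psi$, define
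\[
\rho(x_N)=N\int|\psi|^2\,dx_1\cdots dx_{N-1},\qquad \til\rho(r)=\int_{\s^2}\rho(r\omega)\,d\omega,
\]
\[
\alpha_0=\sup\{\alpha\ge0\colon e^{2\alpha|x|}\rho\in L^1(\R^3)\},\qquad
\alpha_X=\sup\{\alpha\ge0\colon e^{\alpha|X|}\psi\in L^2\}.
\]
Equivalently, $\alpha_0$ is the supremum of those $\alpha$ with $e^{\alpha\max_ir_i}\psi\in L^2$. Hence $\alpha_X\le\alpha_0\le\sqrt N\alpha_X$.

The threshold set $\mathcal F_m$ consists of $0$ and the eigenvalues of $H_{j,Z}$, $1\le j<m$, where these operators act on $L^2(\R^{3j})$ without statistics. It is a closed countable subset of $(-\infty,0]$, and by~\cite{FH82,FHHH}
\begin{equation}\label{eq.FH}
\alpha_X<\infty,\qquad E+\alpha_X^2\in\mathcal F_N .
\end{equation}
Thus $\alpha_0<\infty$, and $\alpha_0>0$ if $E\notin\mathcal F_N$. Moreover~\cite{HH},
\begin{equation}\label{eq.HH}
\alpha_0\ge\sqrt{E_{N-1}-E}\qquad\text{if }E<E_{N-1}.
\end{equation}
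Goto's main theorem~\cite[Thm.~1.1]{Goto} states that
\begin{equation}\label{eq.Goto}
\lim_{r\to\infty}\frac{\ln\til\rho(r)}r=\lim_{r\to\infty}\frac d{dr}\ln\til\rho(r)=-2\alpha_0
\end{equation}
if $E<E_{N-1}$, and also if $E=E_{N-1}<E_{N-2}$ and $Z<N-1$. Throughout we write
\[
\tau:=E+\alpha_0^2,\qquad \zeta:=Z-N+1 .
\]
Our first theorem needs no assumption on $N$, $Z$ or $E$.

\begin{theorem}\label{thm.rate}
Every eigenstate of $H_{N,Z}$ satisfies
\[
\alpha_0=\alpha_X\le Z/2 .
\]
In particular $\tau\in\mathcal F_N$. Moreover, \eqref{eq.Goto} holds whenever $\alpha_0>0$, whether or not $E$ is embedded in the essential spectrum.
\end{theorem}

\begin{remark}
The equality $\alpha_0=\alpha_X$ was proved in~\cite[Prop.~3.1]{Goto} under the conditions $E<E_{N-1}$ and $E+\alpha_X^2<E_{N-2}$. It fails for general $N$-body systems, as an example in~\cite{FHS} shows. Our proof uses that electrons are identical and repel each other.
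\end{remark}

By Theorem~\ref{thm.rate}, $\tau$ is a threshold for the removal of one or more electrons. Our main theorem gives the leading term of $\rho$ unless $\tau$ is a threshold for the removal of at least two.

\begin{theorem}\label{thm.main}
Let $\psi$ be a normalized eigenstate of $H_{N,Z}$.
\begin{enumerate}
\item Suppose that $\alpha_0>0$ and that
\begin{equation}\label{eq.hyp}
\tau<E_{N-2}\qquad\text{or}\qquad\tau\notin\mathcal F_{N-1}.
\end{equation}
Then $\tau$ is an eigenvalue of $H_{N-1,Z}$ on $\mathcal H_{N-1}$, and as $r\to\infty$
\begin{align}
\rho(r\omega)&=r^{\zeta/\alpha_0-2}e^{-2\alpha_0r}\bigl(A(\omega)+O(r^{-1})\bigr),\label{eq.main}\\
\frac d{dr}\ln\til\rho(r)&=-2\alpha_0+\Bigl(\frac\zeta{\alpha_0}-2\Bigr)\frac1r+O(r^{-3/2}).\label{eq.der}
\end{align}
\item Suppose that $\alpha_0=0$, $E=E_{N-1}<E_{N-2}$ and $Z<N-1$. Then
\begin{equation}\label{eq.thr}
\rho(r\omega)=r^{-3/2}e^{-4\sqrt{|\zeta|r}}\bigl(A(\omega)+O(r^{-1/2})\bigr).
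\end{equation}
\end{enumerate}
In both cases the errors are uniform in $\omega\in\s^2$, and $A\ge0$ is a finite sum of spherical harmonics which does not vanish identically.
\end{theorem}

The proof also shows that $\psi$ factorizes: the function $\psi(\,\cdot\,,r\omega)/\sqrt{\til\rho(r)}$ converges in norm to a nonzero element of $\ker(H_{N-1,Z}-\tau)\otimes L^2(\s^2;\C^2)$.

The next theorem lists cases in which \eqref{eq.hyp}, and hence \eqref{eq.main} and \eqref{eq.der}, hold. We call $2\sum_{k=1}^\nu k^2=2,10,28,60,\dots$ the closed-shell numbers.

\begin{theorem}\label{thm.largeZ}\leavevmode
\begin{enumerate}
\item If $N=2$, then $\tau<E_{N-2}$ for every $Z$ and every eigenstate with $E<E_{N-1}$.
\item For each $N$ and all sufficiently large $Z$, every ground state has $\tau<E_{N-2}$. If $N\le280$, the same is true simultaneously for all eigenstates with $E<E_{N-1}$.
\item Suppose that $N\le10$, or that $N$ or $N-1$ is a closed-shell number. For all sufficiently large $Z$, every ground state has $\alpha_0=\sqrt{E_{N-1}-E_N}$.
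\end{enumerate}
\end{theorem}

\begin{remark}
For the ground states in (3), formula \eqref{eq.main} shows that the upper bound of~\cite{AHOM} is sharp, including its power of $r$. This confirms in these cases the expectation stated in~\cite[Rem.~1.3]{Goto}. The value of $\alpha_0$ for $N=3$ and large $Z$ is due to Goto~\cite[Thm.~1.5]{Goto}.
\end{remark}

\begin{remark}
We do not know whether \eqref{eq.hyp} can fail. For neutral atoms with $N\ge3$ we prove neither \eqref{eq.hyp} nor that ground states have $\tau=E_{N-1}$. For excited states the latter equality can be false. Indeed, for large $Z$ the operator $H_{5,Z}$ has discrete eigenstates of spin $3/2$, whereas the ground state of $H_{4,Z}$ has spin $0$~\cite{FG}. The factorization above then excludes $\tau=E_4$.
\end{remark}

Section~\ref{sect.rate} contains the proof of Theorem~\ref{thm.rate}. We use the positive commutator method of~\cite{FH82,FHHH}, with a convex weight that singles out one electron. As in Goto's virial identity, the repulsion contributes with a good sign after symmetrization. Our weight produces in addition a strictly positive term wherever two electrons are far away. It is flattened near the nucleus, in the spirit of Yafaev's functions~\cite{Yafaev}. For one-body operators, decay rates in different directions were compared by Herbst~\cite{Herbst}.

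Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}. The projection of $\psi$ onto an ionic eigenspace obeys a perturbed Coulomb equation, as in~\cite{KD,CHO,Goto2}. The difficulty is to show without positivity that this projection dominates and that its leading coefficient is not zero. Theorem~\ref{thm.rate} confines the problem to a narrow cone, where we prove a Carleman estimate modulo this projection. A Mourre estimate with one channel removed appears, for other purposes, in the work of Skibsted and Wang~\cite{SW}.

In Section~\ref{sect.largeZ} we prove Theorem~\ref{thm.largeZ} by comparison with noninteracting electrons, as was done for $N=3$ in~\cite{Goto}. The use of the results of Friesecke and Goddard~\cite{FG} was suggested there.

\section{Proof of Theorem~\ref{thm.rate}}\label{sect.rate}
We write $H=H_{N,Z}$ and $X=(Y,x)$, where $x=x_N=r\omega$. By Hardy's inequality, $V_N$ is infinitesimally bounded relative to the Laplacian. Hence
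\begin{equation}\label{eq.local}
\|\phi\|_{H^2(\mathcal B)}\le C\|\phi\|_{L^2(2\mathcal B)}+C\|(H-E)\phi\|_{L^2(2\mathcal B)}
\end{equation}
uniformly over balls $\mathcal B\subset\R^{3N}$ of radius $1/4$. Summing over balls, we get
\begin{equation}\label{eq.ell}
\sum_{|\nu|\le2}\|e^F\partial^\nu\psi\|+\sum_i\|r_i^{-1}e^F\psi\|\le C_K\|e^F\psi\|\qquad\text{if }|\nabla F|\le K .
\end{equation}

Let $F$ be real and smooth, with bounded derivatives of orders one to four, and let $F''$ denote its Hessian form. Put
\[
B=2\nabla F\cdot\nabla+\Delta F,\qquad S=H-E-|\nabla F|^2 .
\]
For $v\in H^2$ we have
\begin{equation}\label{eq.comm}
2\operatorname{Re}\langle(H-E)v,Bv\rangle=\int4F''(\nabla v,\nabla v)-(\Delta^2F+2\nabla F\cdot\nabla V_N)|v|^2 .
\end{equation}
For test functions this is an integration by parts, and it extends to $H^2$ by Hardy's inequality. Since $e^F(H-E)e^{-F}=S+B$, it follows that
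\begin{equation}\label{eq.carl}
\begin{split}
\|e^F(H-E)e^{-F}v\|^2&=\|Sv\|^2+\|Bv\|^2+\int4F''(\nabla v,\nabla v)\\
&\quad+\int\bigl(4F''(\nabla F,\nabla F)-\Delta^2F-2\nabla F\cdot\nabla V_N\bigr)|v|^2 .
\end{split}
\end{equation}
If $\Theta$ is a smooth convex function on $\R^3$, then
\begin{equation}\label{eq.rep}
-\sum_i\nabla\Theta(x_i)\cdot\nabla_iV_{ee}=\sum_{i<j}\frac{(\nabla\Theta(x_i)-\nabla\Theta(x_j))\cdot(x_i-x_j)}{|x_i-x_j|^3}\ge0 .
\end{equation}
Consequently, for every permutation-invariant $\varrho\ge0$ for which the integral converges absolutely,
\begin{equation}\label{eq.rep2}
-\int\nabla\Theta(x_N)\cdot\nabla_NV_{ee}\,\varrho\ge0 .
\end{equation}

We regard $u(r):=\sqrt N\,r\,\psi(Y,r\omega)$ as a function of $r$ with values in $\mathcal H_{N-1}\otimes L^2(\s^2;\C^2)$. It is locally $H^2$ on $(0,\infty)$. Set
\[
P(r)=\|u(r)\|^2=r^2\til\rho(r),\qquad M(r)=\int_r^\infty P(s)\,ds,\qquad Q(r)=\int_r^\infty\frac{P(s)}{s^2}\,ds .
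\]
The following is a consequence of Goto's virial identity~\cite[Lemma~2.5]{Goto}. We include the short proof.

\begin{lemma}\label{lem.virial}
Almost everywhere, $P''\ge4\|u'\|^2-2ZQ$. In particular $(\ln P)''\ge-2ZQ/P$ where $P>0$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(0,\infty)$ and $\Theta(x)=\int_0^r(r-s)\varphi(s)\,ds$. We use \eqref{eq.comm} with $v=\sqrt N\psi$ and $F=\Theta(x_N)$, so that its left side vanishes. We have $\Delta^2F=\varphi''+4\varphi'/r$ and
\[
\int F''(\nabla v,\nabla v)\ge\int_0^\infty\varphi\,\|u'-u/r\|^2dr=\int_0^\infty\bigl(\varphi\|u'\|^2+\varphi'P/r\bigr)dr .
\]
The nuclear attraction contributes $-2Z\int\varphi Q\,dr$, and the repulsion contributes a nonnegative amount by \eqref{eq.rep2}. Thus $\int\varphi''P\,dr\ge\int\varphi(4\|u'\|^2-2ZQ)\,dr$. The second assertion follows from $(P')^2\le4P\|u'\|^2$.
\end{proof}

In~\cite{Goto} the ratio $Q/P$ is controlled by the maximum principle, which requires $E\le E_{N-1}$. We show that Lemma~\ref{lem.virial} controls it by itself.

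\begin{lemma}[Tail bound]\label{lem.tail}
Let $0<\mu<\alpha\le\alpha_0$ and $R_0=Z/(2\mu(\alpha-\mu))$. For $r>R_0$,
\begin{equation}\label{eq.tail}
P\ge2\mu M>0,\qquad M(r)\le Ne^{-2\mu(r-R_0)},\qquad\frac{P'}P\le-2\alpha_0+\frac Z{\mu r}.
\end{equation}
Moreover $P'/P\to-2\alpha_0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Fix $R>R_0$. For $r\ge R$ let
\[
k(r)=\mu+\frac Z{2\mu}\Bigl(\frac1R-\frac1r\Bigr),\qquad g(r)=\exp\Bigl(2\int_R^rk\Bigr),\qquad\eta(r)=\frac{1-e^{-2\mu(r-R)}}{2\mu}.
\]
Since $\sup k<\alpha_0$, the function $gP$ and its first two derivatives are integrable, by \eqref{eq.ell}. The inequality $\|u'+ku\|^2\ge0$ reads $\|u'\|^2+kP'+k^2P\ge0$. So Lemma~\ref{lem.virial} gives
\[
(gP)''\ge2g(k'P-ZQ).
\]
We multiply by $\eta$ and integrate over $(R,\infty)$. Since $k\ge\mu$, the left side becomes
\[
P(R)+\int_R^\infty\eta''gP\le P(R)-2\mu M(R).
\]
Also $\int_R^r\eta g\le\eta(r)g(r)/(2\mu)$, and therefore
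\[
Z\int_R^\infty\eta gQ\le\int_R^\infty\frac Z{2\mu r^2}\,\eta gP=\int_R^\infty\eta gk'P .
\]
Thus the right side is nonnegative, and $P(R)\ge2\mu M(R)$. We have $M(R)>0$ because $\alpha_0<\infty$. The second bound in \eqref{eq.tail} follows from $M'=-P$.

We finish as in~\cite{Goto}. Since $Q\le M/r^2$, Lemma~\ref{lem.virial} gives $(\ln P)''\ge-Z/(\mu r^2)$. Hence $P'/P-Z/(\mu r)$ is nondecreasing. Its limit is also the limit of $r^{-1}\ln P$, and so it equals $-2\alpha_0$ by the definition of $\alpha_0$.
\end{proof}

\begin{proposition}\label{prop.equal}
$\alpha_X=\alpha_0$.
\end{proposition}

\begin{proof}
We may assume $\alpha_0>0$. Fix $0<\beta<\alpha_0$ and $2<p<3$, and put
\[
t_i=(1+r_i^2)^{1/2},\qquad t_*=\max_it_i,\qquad G=\Bigl(\sum_it_i^p\Bigr)^{1/p},
\]
\[
\gamma_*=\sup\{\gamma\colon e^{\beta t_N+\gamma G}\psi\in L^2\}.
\]
Since $G\le Nt_*$, we have $\gamma_*>0$. We claim that $\gamma_*\ge\alpha_0-\beta$. As $G\ge N^{1/p-1/2}|X|$, the proposition follows from this on letting $\beta\to0$ and $p\to2$.

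Suppose that $\beta+\gamma_*<\alpha_0$, and choose $0<\delta<1/N$ with
\begin{equation}\label{eq.delta}
\beta+\frac{\gamma_*+\delta}{1-N\delta}<\alpha_0 .
\end{equation}
For $0<\eps\le\min\{\delta,\gamma_*/2\}$ and $L\ge1$, let
\[
f(t)=(\gamma_*-\eps)t+\frac{2\eps Lt}{t+L},\qquad F=\beta t_N+f(G),\qquad v=e^F\psi .
\]
Then $v\in H^2$ by \eqref{eq.ell}. Also $|f'-\gamma_*|\le\eps$ and $|f^{(j)}(t)|\le C\eps t^{1-j}$ for $j=2,3,4$. All constants below are independent of $\eps$ and $L$.

\emph{Step 1: the commutator inequality.} The function $G$ is convex. Its derivatives of order one are $O(1)$, those of order two are $O(G^{-1})$, and those of orders three and four are $O(G^{1-p})$. Since $t_N$ is convex as well,
\[
F''\ge\frac{\gamma_*}2G''-\frac{C\eps}G,\qquad|\Delta^2F|\le C(G^{1-p}+t_N^{-2}).
\]
Furthermore
\begin{equation}\label{eq.grad}
\nabla_iF=\bigl(\beta\delta_{iN}t_i^{-1}+f'(G)G^{1-p}t_i^{p-2}\bigr)x_i .
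\end{equation}
Hence the nuclear part of $\nabla F\cdot\nabla V_N$ is bounded by $C(G^{1-p}+t_N^{-2})(1+\sum_ir_i^{-1})$.

Next, $-\int\nabla F\cdot\nabla V_{ee}|v|^2\ge0$. For the term $f(G)$ in $F$ this follows from \eqref{eq.rep} with $\Theta(x_i)=t_i^p$. For the term $\beta t_N$ it follows from \eqref{eq.rep2} with $\Theta(x_N)=e^{2\beta t_N}$ and $\varrho=e^{2f(G)}|\psi|^2$.

The left side of \eqref{eq.carl} is zero. We insert the above bounds, and remove the gradients and the factors $r_i^{-1}$ from the error terms by \eqref{eq.ell}. This is possible because the logarithms of all weights involved are uniformly Lipschitz. We obtain
\begin{equation}\label{eq.step1}
\int G''(\nabla F,\nabla F)|v|^2\le C\int\bigl(\eps G^{-1}+G^{1-p}+t_N^{-2}\bigr)|v|^2 .
\end{equation}
Now $t_N^{-2}e^{2\beta t_N}\le Ct_*^{-2}e^{2\beta t_*}\le CG^{-2}\sum_ie^{2\beta t_i}$. Since $\varrho$ is permutation invariant, $\int t_N^{-2}|v|^2\le C\int G^{-2}|v|^2$. So the term $t_N^{-2}$ may be dropped from \eqref{eq.step1}.

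\emph{Step 2: positivity.} Let $\pi_i=(t_i/G)^p$, so that $\sum_i\pi_i=1$. For $\xi\in\R^{3N}$ let $y_i=\xi_i\cdot x_i/t_i^2$. Differentiating $G$ twice and discarding the nonnegative Hessians of the $t_i$, we find
\[
G''(\xi,\xi)\ge(p-1)G\Bigl[\sum_i\pi_iy_i^2-\Bigl(\sum_i\pi_iy_i\Bigr)^2\Bigr]=(p-1)G\sum_{i<j}\pi_i\pi_j(y_i-y_j)^2 .
\]
Let $\Omega$ be the set where at least two of the $t_i$ exceed $\delta G+2$, and let $\Omega_N=\Omega\cap\{t_N=t_*\}$. For $\xi=\nabla F$, \eqref{eq.grad} gives
\[
y_i=\bigl(\beta\delta_{iN}t_i^{-1}+f'(G)G^{1-p}t_i^{p-2}\bigr)(1-t_i^{-2}).
\]
On $\Omega_N$ we therefore have $y_N-y_j\ge\beta/(2G)$ for all $j<N$, while $\pi_N\pi_j\ge\delta^{2p}$ for some $j<N$. Thus $G''(\nabla F,\nabla F)\ge c/G$ on $\Omega_N$, with $c>0$.

\emph{Step 3: conclusion.} By permutation invariance,
\[
\int_\Omega G^{-1}|v|^2\le\int_\Omega G^{-1}e^{2\beta t_*}\varrho=N\int_{\Omega_N}G^{-1}|v|^2 .
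\]
Outside $\Omega$ we have $G\le t_*+N(\delta G+2)$, so \eqref{eq.delta} gives $\int_{\Omega^c}|v|^2\le C$. Together with Steps 1 and 2, this yields
\[
\int G^{-1}|v|^2\le C+C\int(\eps+G^{2-p})\,G^{-1}|v|^2 .
\]
We fix $\eps$ so small that $C(\eps+G^{2-p})\le1/2$ outside a compact set. Then $\int G^{-1}|v|^2$ is bounded uniformly in $L$. Letting $L\to\infty$ gives $G^{-1/2}e^{\beta t_N+(\gamma_*+\eps)G}\psi\in L^2$, contrary to the definition of $\gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rate}]
In view of Proposition~\ref{prop.equal}, \eqref{eq.FH} and Lemma~\ref{lem.tail}, only the bound $\alpha_0\le Z/2$ remains. Suppose that $Z/2<\alpha<\alpha_0$. The function $k=-\til\rho\,'/(2\til\rho)$ tends to $\alpha_0$. Let $(r_*,\infty)$ be the largest half-line on which $\til\rho>0$ and $k>\alpha$. There $Q=\int_r^\infty\til\rho\le\til\rho/(2\alpha)$, and Lemma~\ref{lem.virial} gives
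\[
r^2k'\le ZQ/\til\rho-1\le-c,\qquad c:=1-Z/(2\alpha)>0 .
\]
Hence $k\ge\alpha_0+c/r$ on $(r_*,\infty)$. By maximality $r_*=0$, and then $\til\rho(r)\to\infty$ as $r\to0$. This is impossible, since $\psi\in H^2$ and the Sobolev embedding in the variable $x_N$ make $\rho$ bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}
With $h=H_{N-1,Z}$ acting in the variables $Y$, we have
\[
H=h-\Delta_x-\frac\zeta r+J,\qquad J=\sum_{j<N}\Bigl(\frac1{|x-x_j|}-\frac1r\Bigr).
\]
The triangle inequality gives $|J|\le r^{-2}\sum_{j<N}(r_j+r_j^2/|x-x_j|)$. By Hardy's inequality, for each $x$,
\begin{equation}\label{eq.J}
\|J\Phi\|_{L^2(dY)}\le CK_\Phi r^{-2},\qquad K_\Phi:=\|(1+|Y|^2)\Phi\|_{H^1}.
\end{equation}

We begin with the radial equation in one channel. Define
\[
W(r)=r^{\zeta/(2\kappa)}e^{-\kappa r},\ \ \theta=1\quad(\kappa>0);\qquad
W(r)=r^{1/4}e^{-2\sqrt{|\zeta|r}},\ \ \theta=\tfrac12\quad(\kappa=0,\ \zeta<0).
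\]
By the classical asymptotics of Whittaker and modified Bessel functions, the equation
\begin{equation}\label{eq.Whit}
w''=\bigl(\kappa^2-\zeta/r+\ell(\ell+1)/r^2\bigr)w
\end{equation}
has a solution with $w/W=1+O(r^{-\theta})$ and $(w/W)'=O(r^{-1-\theta})$. We put $m=\sqrt P/W$.

\begin{lemma}\label{lem.ode}
Let $h\Phi=(E+\kappa^2)\Phi$ with $\|\Phi\|=1$ and $K_\Phi<\infty$. Let $\mathcal Y\in L^2(\s^2;\C^2)$ be a normalized spherical harmonic of degree $\ell$, and set $c(r)=\langle\Phi\otimes\mathcal Y,u(r)\rangle$. If $r\ge R$ and $P$ is nonincreasing on $[r,\infty)$, then
\[
|(c/w)'(r)|\le CK_\Phi\,r^{-1-\theta}m(r).
\]
Here $C$ and $R$ depend only on $N,\ell,\kappa,\zeta$, locally uniformly in $(\kappa,\zeta)$ when $\kappa>0$.
\end{lemma}

\begin{proof}
The function $c$ solves \eqref{eq.Whit} with the additional term $g=\langle J\Phi\otimes\mathcal Y,u\rangle$ on the right. By \eqref{eq.J}, $|g|\le CK_\Phi r^{-2}\sqrt P$. The Wronskian $wc'-w'c=w^2(c/w)'$ vanishes at infinity and has derivative $wg$. It remains to use $\int_r^\infty W\le Cr^{1-\theta}W(r)$.
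\end{proof}

For the rest of this section $\kappa=\alpha_0$. Let $\Pi$ be the orthogonal projection in $\mathcal H_{N-1}$ onto $\ker(h-\tau)$, which may be zero for now, and let $\Pi^\perp=1-\Pi$. In both parts of the theorem \eqref{eq.hyp} holds, and it has the following two consequences.
\begin{enumerate}
\item[(i)] $\Pi$ has finite rank, and there is $\sigma>0$ such that $e^{2\sigma|Y|}\partial^\nu\Phi\in L^2$ for $\Phi\in\operatorname{Ran}\Pi$ and $|\nu|\le2$.
\item[(ii)] Let $\mathcal C=-2\Delta_Y+V_{N-1}$. There are an open interval $I\ni\tau$, a constant $c>0$ and a compact operator $K$ with $1_I(h)\,\mathcal C\,1_I(h)\ge c1_I(h)-K$.
\end{enumerate}
If $\tau\notin\mathcal F_{N-1}$, then (ii) and the finiteness of the rank are the $N$-body Mourre estimate and its standard corollary (\cite{PSS}, \cite[Ch.~4]{CFKS}), restricted to antisymmetric functions. The decay follows from \eqref{eq.FH} and \eqref{eq.ell}, applied to $h$. If $\tau<E_{N-2}$, then $1_I(h)$ has finite rank for small $I$, so (ii) is trivial, and the decay follows from \eqref{eq.HH} and \eqref{eq.ell}.

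The function $\psi^\perp=\Pi^\perp\psi$ satisfies $(H-E)\psi^\perp=(\Pi J-J\Pi)\psi$. By (i) and \eqref{eq.J},
\begin{equation}\label{eq.source}
\bigl\|e^{\sigma|Y|}(H-E)\psi^\perp\bigr\|_{L^2(dY)}\le Cr^{-2}\|\psi\|_{L^2(dY)} .
\end{equation}
We set
\[
a=\Pi u/W,\qquad b=\Pi^\perp u/W,\qquad\text{so that}\quad m^2=\|a\|^2+\|b\|^2 .
\]

The next two lemmas show that $b$ is small when $\kappa>0$. We call a smooth function $f$ on $[R,\infty)$ \emph{$\delta$-admissible} if $|f'-\kappa|\le\delta$ and $t^{j-1}|f^{(j)}(t)|\le\delta$ for $j=2,3,4$.

\begin{lemma}[Carleman estimate in a cone]\label{lem.cone}
Let $\kappa>0$. There are $\gamma\in(0,1)$ and $C$ such that the following holds for all sufficiently small $\delta_0>0$ and all $R\ge1/\delta_0$. Put
\[
n=(r^2+\gamma|Y|^2)^{1/2},\qquad\Gamma=\{r\ge R,\ |Y|\le\delta_0r\}.
\]
Let $f$ be $\delta_0$-admissible. Let $\phi$ be supported in $\Gamma$ and antisymmetric in the first $N-1$ electrons, with $e^{f(n)}\phi\in H^2$. Then
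\[
\|n^{-1/2}e^{f(n)}\phi\|\le C\|e^{f(n)}(H-E)\phi\|+C\|r^{-1/2}e^{f(r)}\Pi\phi\| .
\]
\end{lemma}

\begin{proof}
As $I$ shrinks to $\tau$, we have $\|K(1_I(h)-\Pi)\|\to0$. So in (ii) we may replace $K$ by a multiple of $\Pi$, after decreasing $c$ and $I$. Since $\|(1-1_I(h))\Phi\|_{H^2}\le C\|(h-\tau)\Phi\|$, there are $c_0,C_0>0$ such that
\[
\mathcal C\ge c_0-C_0(h-\tau)^2-C_0\Pi
\]
as forms on the domain of $h$. For $e\ge E_{N-1}$ and $s\ge0$,
\[
(e-\tau)^2\le2|E_{N-1}|\,s+4(e+s-\tau)^2 .
\]
This is clear if $e\ge\tau$ or $s\le(\tau-e)/2$, and otherwise it follows from $\tau-e\le|E_{N-1}|$. We apply it to the commuting operators $h$ and $-\Delta_x$, and fix $\gamma\in(0,1)$ with $\gamma C_0|E_{N-1}|\le1$. With $H^0=h-\Delta_x$ we get
\begin{equation}\label{eq.Mourre}
-2\Delta_x+\gamma\,\mathcal C\ge\gamma c_0-4C_0(H^0-\tau)^2-C_0\Pi .
\end{equation}

Now let $F=f(n)$, $v=e^F\phi$ and $\til v=n^{-1/2}v$. We use \eqref{eq.carl}, and define $S$, with $H^0$ and $V_{N-1}$ in place of $H$ and $V_N$. Only the values of $F$ on $\Gamma$ matter. Let $\Lambda(Y,x)=(\gamma Y,x)$. Then $\nabla n=\Lambda X/n$, and on $\Gamma$ we have $1/n\le\delta_0$ and
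\begin{gather*}
|\nabla F|^2=\kappa^2+O(\delta_0),\qquad nF''=\kappa(\Lambda-\nabla n\otimes\nabla n)+O(\delta_0),\\
nF''(\nabla F,\nabla F)=O(\delta_0),\qquad n\Delta^2F=O(\delta_0),\qquad-n\nabla F\cdot\nabla V_{N-1}=\gamma f'(n)V_{N-1}.
\end{gather*}
The last identity expresses the homogeneity of $V_{N-1}$. Therefore
\begin{align*}
\|e^F(H^0-E)\phi\|^2&\ge\|Sv\|^2+\|Bv\|^2+2\kappa\langle\til v,(-2\Delta_x+\gamma\,\mathcal C)\til v\rangle\\
&\quad-4\kappa\|\nabla n\cdot\nabla\til v\|^2-C\delta_0\|\til v\|_{H^1}^2 .
\end{align*}
Up to errors of norm at most $C\delta_0\|\til v\|_{H^1}$, we have $n^{-1/2}Sv=(H^0-\tau)\til v$ and $n^{-1/2}Bv=2\kappa\nabla n\cdot\nabla\til v$. Thus
\[
\|(H^0-\tau)\til v\|^2+\|\nabla n\cdot\nabla\til v\|^2\le C\delta_0\bigl(\|Sv\|^2+\|Bv\|^2+\|\til v\|_{H^1}^2\bigr).
\]
Also $\|\til v\|_{H^1}^2\le C\|\til v\|^2+\|(H^0-\tau)\til v\|^2$. For small $\delta_0$, these inequalities and \eqref{eq.Mourre} give
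\[
\|\til v\|\le C\|e^F(H^0-E)\phi\|+C\|\Pi\til v\| .
\]

Two replacements remain. First, the potential $H-H^0$ is $O(1/n)$ on $\Gamma$, so $\|(H-H^0)v\|^2\le C\delta_0\|\til v\|^2$. Second, on $\Gamma$ we have $0\le n-r\le\delta_0|Y|$, and hence $r^{-1/2}e^{f(r)}\phi=e^{-g}\til v$ with $0\le g\le2\kappa\delta_0|Y|$. Since $\Pi|Y|$ is bounded, $\|\Pi(1-e^{-g})\til v\|\le C\delta_0\|\til v\|$. Both errors can be absorbed in the left side.
\end{proof}

We write $\|\cdot\|_R$ for the norm of $L^2((R,\infty),dr)$, for scalar and vector-valued functions alike.

\begin{lemma}\label{lem.perp}
Let $\kappa>0$. There are $\delta,C,R_1>0$ with the following property. If $R\ge R_1$, and $\varphi>0$ is smooth with $r^{j-1}|(\ln\varphi)^{(j)}|\le\delta/2$ on $[R,\infty)$ for $j=1,\dots,4$, then
\begin{equation}\label{eq.perp}
\|\varphi b\|_R\le C\|r^{-3/2}\varphi m\|_R+C_R\,\varphi(R),
\end{equation}
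where $C_R$ does not depend on $\varphi$. Finiteness of the left side is not assumed.
\end{lemma}

\begin{proof}
Fix $\delta_0$ as in Lemma~\ref{lem.cone}, with $\delta_0\le\kappa/2$ and $2\kappa\delta_0\le\sigma$. Every $\delta_0$-admissible $f$ then satisfies
\begin{equation}\label{eq.fn}
f(r)\le f(n)\le f(r)+\sigma|Y|\qquad\text{on }\Gamma .
\end{equation}
Let $\Gamma'=\{r\ge R,\ |Y|\ge\delta_0r/2\}$. Because $\gamma<1$, there is $c_1<1$ with $n\le c_1|X|$ on $\Gamma'$. Choose $\delta\le\delta_0/49$ so small that
\[
\kappa':=\max\{c_1(\kappa+\delta),\ \kappa+\delta-\sigma\delta_0/2\}<\kappa .
\]
Define $f$ by $e^f=\mathrm{const}\cdot r^{1/2}\varphi/W$ and $f(R)=0$. For large $R_1$ it is $\delta$-admissible, and the claim becomes
\begin{equation}\label{eq.perp2}
\|r^{-1/2}e^f\Pi^\perp u\|_R\le C\|r^{-2}e^fu\|_R+C_R .
\end{equation}
The functions $f_L(t)=f(t)-2\delta t^2/(t+L)$ are $49\delta$-admissible and increase to $f$ as $L\to\infty$. They satisfy $f_L(t)\le(\kappa+\delta)t$ and $f_L(t)\le(\kappa-\delta)t+C_L$.

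Let $\chi$ be a smooth function of $r$ and $|Y|$ with values in $[0,1]$ and bounded derivatives, supported in $\Gamma$ and equal to $1$ on $\{r\ge R+1\}\setminus\Gamma'$. Put $\phi=\chi\psi^\perp=\chi\psi-\chi\Pi\psi$. Then $e^{f_L(n)}\phi\in H^2$. For $\chi\psi$ this follows from $n\le|X|$ and Theorem~\ref{thm.rate}, and for $\chi\Pi\psi$ from \eqref{eq.fn} and (i). So Lemma~\ref{lem.cone} applies to $\phi$ and $f_L$. We have
\[
(H-E)\phi=\chi(H-E)\psi^\perp-[\Delta,\chi]\psi^\perp,\qquad\Pi\phi=-\Pi(1-\chi)\psi^\perp .
\]
By \eqref{eq.fn} and \eqref{eq.source}, the term $\chi(H-E)\psi^\perp$ contributes at most $C\|r^{-2}e^fu\|_R$.

To treat the other terms, let $\Xi=e^{f_L(n)}$ on $\Gamma$ and $\Xi=e^{f_L(r)}$ on the rest of $\{r\ge R\}$. On $\Gamma'$ we have both
\[
\Xi\le e^{\kappa'|X|}\qquad\text{and}\qquad\Xi\le e^{\kappa'r+2\sigma|Y|}.
\]
The first bound controls $\psi$ and $\nabla\psi$, because $\kappa'<\alpha_X$ by Theorem~\ref{thm.rate}. The second controls $\Pi\psi$ and $\nabla\Pi\psi$, by (i). The set $\{r\ge R,\ \chi\ne1\}$ lies in the union of $\Gamma'$ and a bounded set. Hence
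\[
\bigl\|\Xi\,(|\psi^\perp|+|\nabla\psi^\perp|)\bigr\|_{L^2(r\ge R,\ \chi\ne1)}\le C_R
\]
uniformly in $f$ and $L$. This bounds the contributions of $[\Delta,\chi]\psi^\perp$ and $\Pi\phi$, and allows us to remove $\chi$ on the left side. Letting $L\to\infty$ gives \eqref{eq.perp2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(1)]
\emph{Step 1: only finitely many angular momenta occur.} Let $\mathcal E$ be the space of all $\psi'\in\ker(H-E)$ with $e^{\alpha r}\psi'\in L^2$ for every $\alpha<\kappa$. Its unit ball is bounded in $H^2$ and has uniformly small tails by \eqref{eq.tail}. It is therefore precompact in $L^2$, and $\dim\mathcal E<\infty$.

The spaces $\mathcal E$ and $\operatorname{Ran}\Pi$ are invariant under spatial rotations. Consider the function $\omega\mapsto\rho(r\omega)$ and, for $\Phi\in\operatorname{Ran}\Pi$, the function $\omega\mapsto\langle\Phi,\psi(\,\cdot\,,r\omega)\rangle$. The rotations of each span a space whose dimension is bounded independently of $r$. Since the spherical harmonics of degree $\ell$ form an irreducible representation of dimension $2\ell+1$, these functions are sums of spherical harmonics of bounded degree.

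Thus $a(r)$ lies in a fixed finite-dimensional space. By Lemma~\ref{lem.tail}, $P$ is eventually decreasing. We apply Lemma~\ref{lem.ode} to each component of $a$, and use $(w/W)'=O(r^{-2})$, to get
\begin{equation}\label{eq.a}
\|a'(r)\|\le Cr^{-2}m(r)\qquad\text{for large }r .
\end{equation}

\emph{Step 2: convergence.} Let $\varphi=r^{-1}e^{-\eps r}$ with small $\eps>0$. Then $\|\varphi m\|_R<\infty$, since $\kappa=\alpha_0$. From
\[
\varphi(r)\|a(r)\|\le\frac{\|a(R)\|}r+\frac1r\int_R^re^{-\eps s}\|a'(s)\|\,ds,
\]
Hardy's inequality and \eqref{eq.a}, we obtain $\|\varphi a\|_R\le C_R+C\|r^{-1}\varphi m\|_R$. Adding \eqref{eq.perp} gives $\|\varphi m\|_R\le C_R+CR^{-1}\|\varphi m\|_R$, uniformly in $\eps$. We fix a large $R$ and let $\eps\to0$ to conclude that $\|m/r\|_R<\infty$.

By \eqref{eq.a}, $a'$ is integrable at infinity, so $a$ has a limit $a_\infty$. Next, \eqref{eq.perp} with $\varphi=r^{1/2}$ shows that $\|b\|_R<\infty$. Hence $\|r^{-3/4}m\|_R<\infty$, and \eqref{eq.perp} with $\varphi=r^{3/4}$ gives $\|r^{3/4}b\|_R<\infty$. We now apply \eqref{eq.local} to $\psi^\perp$ and use \eqref{eq.source} and the one-dimensional Sobolev inequality. For large $s$ this yields
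\[
\|b(s)\|+\|b'(s)\|\le C\|b\|_{L^2(s-2,s+2)}+Cs^{-2}\|m\|_{L^2(s-2,s+2)}\le Cs^{-3/4}.
\]
In particular $m$ is bounded. With \eqref{eq.a} we arrive at
\begin{equation}\label{eq.ab}
a=a_\infty+O(r^{-1}),\qquad a'=O(r^{-2}),\qquad\|b\|+\|b'\|=O(r^{-3/4}).
\end{equation}

\emph{Step 3: $a_\infty\ne0$.} Suppose that $a_\infty=0$. Then $\|m\|_R<\infty$ by \eqref{eq.ab}. Let $\eps=\delta/12$ and $\varphi_k=(1+\eps r/k)^k$ for $k=1,2,\dots$. These weights satisfy the hypothesis of Lemma~\ref{lem.perp}. They increase in $r$, so $\varphi_k(r)\|a(r)\|\le\int_r^\infty\varphi_k\|a'\|$. The dual Hardy inequality and \eqref{eq.a} give
\[
\|\varphi_ka\|_R\le2\|r\varphi_ka'\|_R\le C\|r^{-1}\varphi_km\|_R .
\]
Adding \eqref{eq.perp}, we get
\[
\|\varphi_km\|_R\le C\|r^{-1}\varphi_km\|_R+C_Re^{\eps R},
\]
with $C$ independent of $k$ and $R$, and $C_R$ independent of $k$. Since $\varphi_k$ grows like $r^k$, induction on $k$ shows that all these norms are finite. For a fixed large $R\ge2C$ it follows that $\|\varphi_km\|_R\le2C_Re^{\eps R}$. Letting $k\to\infty$, we find $\|e^{\eps r}m\|_R<\infty$. This means $\alpha_0\ge\kappa+\eps$, a contradiction. Hence $a_\infty\ne0$. In particular $\Pi\neq0$, so $\tau$ is an eigenvalue of $h$.

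\emph{Step 4: the density.} Let $A(\omega)$ be the squared norm of $a_\infty(\omega)$ in $\mathcal H_{N-1}\otimes\C^2$. For each $\omega$, the vectors $a(r,\omega)$ and $b(r,\omega)$ are orthogonal. So \eqref{eq.ab} gives
\[
\bigl\|r^2W(r)^{-2}\rho(r\,\cdot\,)-A\bigr\|_{L^1(\s^2)}=O(r^{-1}).
\]
By Step 1 these functions lie in a fixed finite-dimensional space of spherical harmonics, where all norms are equivalent. This proves \eqref{eq.main}. Finally, $\til\rho=r^{-2}W^2m^2$, and \eqref{eq.ab} gives $m\to\|a_\infty\|>0$ and $(m^2)'=O(r^{-3/2})$. This proves \eqref{eq.der}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(2)]
Here $\tau=E=E_{N-1}$, and $h-E\ge d\,\Pi^\perp$ for some $d>0$. We use differential inequalities, as in~\cite{CHO,Goto2}. Let $q=\|\Pi^\perp u\|^2$. We have
\[
u''=(h-E-\zeta/r+J-r^{-2}\Delta_{\s^2})u,\qquad J-\zeta/r\ge-Z/r,\qquad\|J\Pi\|\le Cr^{-2}.
\]
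Taking inner products with $\Pi^\perp u$ and with $\Pi u$, we find
\begin{equation}\label{eq.q}
q''\ge dq-Cr^{-2}P,\qquad(P-q)''\ge2|\zeta|r^{-1}(P-q)-Cr^{-2}P
\end{equation}
for large $r$. Adding these gives $P''\ge|\zeta|P/r$ for $r\ge R$, where $R$ does not depend on $\psi\in\ker(H-E)$.

Being convex and integrable, $P$ is nonincreasing on $[R,\infty)$, and
\[
N\ge M(R)=\frac12\int_R^\infty(r-R)^2P''\,dr\ge\frac{|\zeta|}2\int_R^\infty\frac{(r-R)^2}rP\,dr .
\]
This uniform moment bound shows that $\ker(H-E)$ is finite dimensional. The argument of Step 1 above then applies, and it gives $\|a'\|\le Cr^{-3/2}m$.

By \eqref{eq.Goto}, which Goto proved in this case, $P'/P\to0$. The first inequality in \eqref{eq.q} and the maximum principle therefore give, for large $r$,
\[
q(r)\le Ce^{-\sqrt d\,r}+C\int_R^\infty e^{-\sqrt d\,|r-s|}s^{-2}P(s)\,ds\le Cr^{-2}P(r).
\]
Thus $\|b\|\le Cm/r$. For large $r$ it follows that $0<m\le2\|a\|$ and $\|a'\|\le Cr^{-3/2}\|a\|$. Hence $a=a_\infty+O(r^{-1/2})$ with $a_\infty\ne0$, and \eqref{eq.thr} follows as in Step 4.
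\end{proof}

\section{Atoms with large nuclear charges}\label{sect.largeZ}
We now prove Theorem~\ref{thm.largeZ}. Part (1) is immediate from Theorem~\ref{thm.rate}, since $\tau<E_1+Z^2/4=0$.

For the other parts we rescale lengths by $Z$ and consider
\[
H_m(\lambda)=\sum_{i=1}^m\bigl(-\Delta_i-r_i^{-1}\bigr)+\lambda V_{ee},\qquad\lambda=1/Z .
\]
Energies and decay rates now refer to these operators. Lemma~\ref{lem.tail} holds with $Z=1$. Lemma~\ref{lem.ode} holds with $\zeta=1-(N-1)\lambda$, and its bound gains a factor $\lambda$, because $J$ is replaced by $\lambda J$.

Let $\nu_m$ be the smallest $\nu$ with $2\sum_{k=1}^\nu k^2\ge m$. As $\lambda\to0$, $E_m$ tends to the ground state energy $e_m$ of $H_m(0)$. With $e_0=0$, we have $e_{m-1}-e_m=1/(4\nu_m^2)$.

Every eigenstate $\phi$ of $H_N(0)$ is a finite linear combination of Slater determinants of hydrogen orbitals, since a given number is a sum of $N$ inverse squares of positive integers in only finitely many ways. Let $\nu$ be the highest principal quantum number that occurs in $\phi$. The Pauli principle gives $\nu\ge\nu_N$. The partial inner product of $\phi$ with a suitable $(N-1)$-electron determinant is a nonzero orbital of the shell $\nu$. Hence
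\begin{equation}\label{eq.free}
\alpha_0(\phi)=\frac1{2\nu}\le\frac1{2\nu_N}.
\end{equation}

\begin{lemma}\label{lem.limit}
Let $\lambda_k\to0$, and let $\psi_k$ be normalized eigenstates of $H_m(\lambda_k)$ whose eigenvalues tend to $e$. Suppose that $\liminf\alpha_0(\psi_k)\ge\alpha>0$. Then $\|(1+|X|^2)\psi_k\|_{H^1}$ is bounded for large $k$. Moreover, a subsequence converges in $L^2$ to a state $\phi$ with $H_m(0)\phi=e\phi$ and $\alpha_0(\phi)\ge\alpha$.
\end{lemma}

\begin{proof}
The $\psi_k$ are bounded in $H^2$. For every $\mu<\alpha$, \eqref{eq.tail} bounds their tails by $C_\mu e^{-2\mu r}$, uniformly for large $k$. This gives precompactness in $L^2$ and, with \eqref{eq.ell}, the weighted bound. The eigenvalue equation and the tail bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.largeZ}\,(2)]
Suppose that along a sequence $\lambda_k\to0$ there are eigenstates with $E<E_{N-1}$ and $\tau\ge E_{N-2}$. We may assume that $E\to e\le e_{N-1}$. Lemma~\ref{lem.limit} applies with $\alpha^2=e_{N-2}-e$. By \eqref{eq.free}, the limit $\phi$ satisfies
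\[
\frac1{4\nu_N^2}\ge\alpha_0(\phi)^2\ge e_{N-2}-e\ge e_{N-2}-e_{N-1}\ge\frac1{4\nu_N^2}.
\]
Hence $e=e_{N-1}$, and $\phi$ contains no orbital above the shell $\nu=\nu_N$. For ground states $e=e_N<e_{N-1}$, which is already a contradiction.

In general, consider a determinant occurring in $\phi$. Let $j_1,j_2,\dots$ be the principal quantum numbers of its unoccupied orbitals below the shell $\nu$. The equation $e-e_N=1/(4\nu^2)$ says that
\[
\sum_i\bigl(\nu^2/j_i^2-1\bigr)=1 .
\]
If $N\le280$, then $\nu\le7$. For $\nu\le3$ every possible summand exceeds $1$. The summands not exceeding $1$ are $7/9$ for $\nu=4$, $9/16$ for $\nu=5$, $11/25$ for $\nu=6$, and $13/36$ and $24/25$ for $\nu=7$. In none of these cases can they add up to $1$, even with repetitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.largeZ}\,(3)]
Suppose the assertion is false. By \eqref{eq.HH}, there are $\lambda_k\to0$ and ground states $\psi_k$ of $H_N(\lambda_k)$ with
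\[
\alpha_0(\psi_k)>\kappa_k:=\sqrt{E_{N-1}-E_N}\to\frac1{2\nu_N}.
\]
By Lemma~\ref{lem.limit} we may assume that $\psi_k\to\phi$, a ground state of $H_N(0)$. Let $\Phi$ be any limit, along a subsequence, of normalized ground states $\Phi_k$ of $H_{N-1}(\lambda_k)$. By the same lemma such limits exist, and $K_{\Phi_k}$ is bounded. We claim that
\begin{equation}\label{eq.orth}
\langle\Phi\wedge\eta,\phi\rangle=0\qquad\text{for all }\eta\in L^2(\R^3;\C^2).
\end{equation}

Fix a spherical harmonic $\mathcal Y$, and define $c_k,w_k,m_k$ as in Lemma~\ref{lem.ode} from $\psi_k$, $\Phi_k$ and $\kappa_k$. We use \eqref{eq.tail} with $1/\mu=2\nu_N+\frac12$. Since $\zeta/\kappa_k\to2\nu_N$, there is $R$ such that, for all large $k$, the function $P_k$ decreases on $[R,\infty)$ and
\[
\frac{2m_k'}{m_k}\le\Bigl(\frac1\mu-\frac\zeta{\kappa_k}\Bigr)\frac1r\le\frac1r\qquad(r\ge R).
\]
Thus $m_k(s)\le(s/r)^{1/2}m_k(r)$ for $s\ge r\ge R$. Because $\alpha_0(\psi_k)>\kappa_k$, the quotient $c_k/w_k$ vanishes at infinity. After increasing $R$, we integrate the bound of Lemma~\ref{lem.ode} from infinity and obtain
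\[
|c_k(r)|\le C\lambda_kw_k(r)\int_r^\infty s^{-2}m_k(s)\,ds\le C\lambda_k\frac{\sqrt{P_k(r)}}r\qquad(r\ge R).
\]
So $\|c_k\|_R\to0$, and the corresponding function $c$ for $\phi$ and $\Phi$ vanishes on $(R,\infty)$. It is a finite sum of hydrogen radial functions, hence analytic, hence zero. As $\mathcal Y$ was arbitrary, \eqref{eq.orth} follows.

If $N$ or $N-1$ is a closed-shell number, any two ground states $\phi$ of $H_N(0)$ and $\Phi$ of $H_{N-1}(0)$ satisfy $\phi=\Phi\wedge\eta$ for some $\eta$ in the shell $\nu_N$. This contradicts \eqref{eq.orth}.

For $N\le10$ we use the following facts from~\cite[Thm.~3.1 and Table~2]{FG}. For $m\le10$, the ground state projection of $H_m(\lambda)$ converges in norm, as $\lambda\to0$, to the projection onto an explicit space $\mathcal G_m$. This space has definite total angular momentum $L$ and total spin $S$, and dimension $(2L+1)(2S+1)$. It is therefore irreducible under $SO(3)\times SU(2)$. Denote the orbitals
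\[
1s{\uparrow},\ 1s{\downarrow},\ 2s{\uparrow},\ 2s{\downarrow},\ 2p_3{\uparrow},\ 2p_1{\uparrow},\ 2p_2{\uparrow},\ 2p_3{\downarrow},\ 2p_1{\downarrow},\ 2p_2{\downarrow}
\]
by $\eta_1,\dots,\eta_{10}$, and let $D_m=\eta_1\wedge\dots\wedge\eta_m$ be the normalized determinant. According to the table, $\mathcal G_m$ contains a vector $\Psi_m$ with $\|\Psi_m-D_m\|<1/4$.

It follows that $\phi\in\mathcal G_N$, and that \eqref{eq.orth} holds for every $\Phi\in\mathcal G_{N-1}$. The vectors of $\mathcal G_N$ with this orthogonality property form a nonzero invariant subspace, which must be all of $\mathcal G_N$. However, the map $\Phi\mapsto\Phi\wedge\eta_N$ has norm one, and so
\[
|\langle\Psi_{N-1}\wedge\eta_N,\Psi_N\rangle|\ge1-\tfrac14-\tfrac14-\tfrac1{16}>0 .
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
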